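\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\upshape,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\GBL}{\mathcal{GBL}}
\newcommand{\IGBL}{\mathcal{IGBL}}
\newcommand{\CanRL}{\mathcal{C}an\mathcal{RL}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{The Decision Problem for Cancellative and Divisible\\ Residuated Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A residuated lattice is called \emph{cancellative} if its monoid reduct is cancellative, and \emph{divisible} (or a \emph{GBL-algebra}) if $a\le b$ implies that $b$ divides $a$ on either side. The decision problems for the equational theories of these two varieties are solved. It is proved that the equational theory of cancellative residuated lattices is undecidable, already in five variables. A structure theorem is then established for arbitrary integral GBL-algebras, describing them locally by pseudo MV-algebras and kites. This theorem is used to show that the equational theory of GBL-algebras is decidable and PSPACE-complete. Finally, the equational theory of pseudo BL-algebras is shown to be coNP-complete.
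\end{abstract}

\section{Introduction}

A \emph{residuated lattice} is an algebra $\m A=\langle A,\wedge,\vee,\cdot,\ld,/,\ut\rangle$ consisting of a lattice and a monoid linked by the condition
\[
ab\le c\iff b\le a\ld c\iff a\le c/b .
\]
It is \emph{integral} if $\ut$ is its greatest element. Lattice-ordered groups ($\ell$-groups), with $a\ld b=a^{-1}b$ and $b/a=ba^{-1}$, form a variety $\LG$ of residuated lattices. We refer to~\cite{JT02,GJKO07} for background.

The equational theory of all residuated lattices is decidable by proof search in a cut-free sequent calculus (see~\cite{GJKO07}), and that of $\LG$ is decidable by a method of finite diagrams~\cite{HM79,GM16}. Two prominent intermediate varieties each retain one basic feature of groups. The first is the variety $\CanRL$ of \emph{cancellative} residuated lattices, defined by $x\ld xy\approx y\approx yx/x$~\cite{BCGJT03,MT10}. The second is the variety $\GBL$ of \emph{divisible} residuated lattices, or \emph{GBL-algebras}, in which $a\le b$ implies $a=b(b\ld a)=(a/b)b$. It contains the $\ell$-groups and the reducts of Heyting algebras, MV-algebras, and BL-algebras. Gil-F\'erez, Lauridsen, and Metcalfe~\cite{GLM20} record the decidability of the equational theories of $\CanRL$ and $\GBL$ as open problems. They prove decidability for a variety containing both, the integrally closed residuated lattices.

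In this paper we solve both problems. The answers are opposite: the equational theory of $\CanRL$ is undecidable, and that of $\GBL$ is PSPACE-complete.

The closest earlier results on $\GBL$ assume commutativity or normality of filters. Galatos and Tsinakis~\cite{GT05} showed that every GBL-algebra is the direct product of an $\ell$-group and a member of the variety $\IGBL$ of integral GBL-algebras. Jipsen and Montagna~\cite{JM09,JM10} extended the Blok--Ferreirim decomposition of hoops~\cite{BF00} to integral GBL-algebras whose filters are all normal, and obtained embeddings into poset products. They proved decidability in the commutative case, where the consequence relation is PSPACE-complete~\cite{BM09}, and undecidability of the quasiequational theory of $\GBL$. Without normality, new algebras appear: the \emph{kites} of Dvure\v{c}enskij and Kowalski~\cite{DK14}, which generalize an example from~\cite{JM06}. We show that, as far as equations are concerned, kites are the only building blocks needed besides pseudo MV-algebras.

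In Section~\ref{sec:can}, we reduce Post's correspondence problem to the equational theory of $\CanRL$ (Theorem~\ref{thm:can}). In Section~\ref{sec:structure}, which is independent of Section~\ref{sec:can}, we let an integral GBL-algebra act on a chain by partial isomorphisms and derive a structure theorem (Theorem~\ref{thm:structure}). In Section~\ref{sec:dec}, we obtain from it a generating class for $\IGBL$ (Corollary~\ref{cor:gen}) and the PSPACE-completeness of the equational theories of $\IGBL$ and $\GBL$ (Theorem~\ref{thm:gbl}). Finally, in Section~\ref{sec:bl}, we treat pseudo BL-algebras (Theorem~\ref{thm:bl}).

\section{Cancellativity and Undecidability}\label{sec:can}

In this section we show that a single equation of cancellative residuated lattices can express that some product of given terms, of unbounded length, lies below another term. The equation has the form
\begin{equation}\label{eq:main}
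c_1y\wedge\dots\wedge c_ny\le y\vee my .
\end{equation}
One direction adapts the familiar geometric series argument for the torsion-freeness of $\ell$-groups.

\begin{lemma}\label{lem:positive}
Let $c_1,\dots,c_n,m,y$ be elements of a cancellative residuated lattice. If $c_{j_1}\cdots c_{j_l}\le m$ for some $l\ge1$ and $j_1,\dots,j_l$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $d$ be the left side of~\eqref{eq:main}, let $w_i=c_{j_1}\cdots c_{j_i}$ with $w_0=\ut$, and let $v=w_0\vee\dots\vee w_{l-1}$. Then $w_id\le w_{i+1}y$ for $i<l$, and $\ut\le v$. So
\[
vd\le vy\vee w_ly\le vy\vee my\le v(y\vee my).
\]
Hence $v(d\vee y\vee my)=v(y\vee my)$, and we cancel $v$.
\end{proof}

For the other direction, recall that a \emph{conucleus} on a residuated lattice is an interior operator $\sigma$ with $\sigma(a)\sigma(b)\le\sigma(ab)$; we always require $\sigma(\ut)=\ut$. Its image is a residuated lattice in which joins and products are inherited, while meets and residuals are obtained by applying $\sigma$ to the original ones (see~\cite{GJKO07,MT10}). In particular, conuclear images of $\ell$-groups are cancellative.

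\begin{lemma}\label{lem:negative}
Let $c_1,\dots,c_n,m$ be terms not containing the variable $y$, and let $\nu$ be a valuation in an $\ell$-group $\m H$. Let $U$ be the upward closure of the submonoid generated by $\nu(c_1),\dots,\nu(c_n)$. Suppose that
\begin{enumerate}[(i)]
\item $\nu(c_1\wedge\dots\wedge c_n)\not\le\ut$;
\item $\nu(m)\notin U$;
\item $\nu(s)\in U$ whenever $s$ is a subterm of some $c_j$ or a proper subterm of $m$.
\end{enumerate}
Then \eqref{eq:main} fails in a conuclear image of an $\ell$-group.
\end{lemma}

\begin{proof}
Let $\m L$ be the $\ell$-group $\mathbb Z\times\m H$, ordered lexicographically with the first coordinate dominant. Define $f\colon H\to L$ by $f(h)=(0,h)$ for $h\in U$ and $f(h)=(-1,h)$ otherwise. Since $U$ is an upset, $f$ is order-preserving. Since $U$ is a submonoid, $f$ preserves the unit and $f(h)f(h')\le f(hh')$. Hence
\[
\sigma(h,l)=(h,\,l\wedge f(h))
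\]
is a conucleus on the direct product $\m H\times\m L$. The map $\delta(h)=(h,(0,h))$ embeds $\m H$ into this product, and $\sigma\delta(h)=\delta(h)$ for $h\in U$.

Define a valuation $\mu$ in the image of $\sigma$ by $\mu(y)=(\ut,(-1,\ut))$ and $\mu(x)=\sigma\delta\nu(x)$ for all other variables. Induction on subterms, using (iii), gives $\mu(c_j)=\delta\nu(c_j)$ and $\mu(m)=\sigma\delta\nu(m)$. By (ii), the latter is $(\nu(m),(-1,\nu(m)))$. With $c=\nu(c_1\wedge\dots\wedge c_n)$, the two sides of~\eqref{eq:main} therefore take the values
\[
(c,(-1,c))\qquad\text{and}\qquad(\ut\vee\nu(m),(-1,\ut)).
\]
By (i), the first is not below the second.
\end{proof}

We use the following form of Post's correspondence problem. An instance consists of non-empty words $g_0,\dots,g_k,h_0,\dots,h_k$ over $\{a,b\}$. A solution is a possibly empty sequence $i_1,\dots,i_l$ in $\{1,\dots,k\}$ such that
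\[
g_{i_1}\cdots g_{i_l}g_0=h_{i_1}\cdots h_{i_l}h_0 .
\]
Solvability is $\Sigma^0_1$-complete, since the modified correspondence problem of~\cite[Sec.~8.5]{HU79} reduces to it by reversing words and coding letters in binary. Given an instance, we regard $a,b$ as variables, take two further variables $x,z$, and put $n=k+3$ and
\begin{gather*}
c_i=\bigl(x/(xg_i)\bigr)\wedge\bigl(z/(zh_i)\bigr)\quad(1\le i\le k),\\
c_{k+1}=x\wedge z,\qquad c_{k+2}=a,\qquad c_{k+3}=b,\qquad m=xg_0\wedge zh_0 .
\end{gather*}
Meets serve here to intersect the languages of two Lambek grammars, as in~\cite{Kan92}.

\begin{lemma}\label{lem:pcp}
For the terms just defined:
\begin{enumerate}[(a)]
\item $\LG\not\models c_1\wedge\dots\wedge c_n\le\ut$.
\item If $\LG\models W\le m$ for a possibly empty product $W$ of terms from $c_1,\dots,c_n$, then the instance has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
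Choose a totally ordered group $K$, monoid homomorphisms $\theta_j\colon\{a,b\}^*\to K$ for $j\in\mathbb Z$, and integers $\xi,\zeta$. We interpret the variables as automorphisms of the lexicographically ordered chain $\mathbb Z\times K$, acting on the right:
\[
(j,\kappa)w=(j,\kappa\theta_j(w))\ \text{ for }w\in\{a,b\},\qquad
(j,\kappa)x=(j+\xi,\kappa),\qquad (j,\kappa)z=(j+\zeta,\kappa).
\]
Since $x/(xg_i)=xg_i^{-1}x^{-1}$, we have for $i\le k$
\[
(j,\kappa)c_i=\bigl(j,\ \kappa\cdot\min\{\theta_{j+\xi}(g_i)^{-1},\theta_{j+\zeta}(h_i)^{-1}\}\bigr).
\]
We evaluate terms at the point $o=(0,\ut)$. Any $\theta_j$ not mentioned below is trivial, and $|w|$ is the length of $w$.

(a) Take $K=\mathbb Z$, $\xi=\zeta=1$, $\theta_0(w)=|w|$, and $\theta_1(w)=-|w|$. Then $oc_j>o$ for all $j$.

(b) The choices $\xi=\zeta=1$ and $\xi=\zeta=-1$ show that $W$ has exactly one factor $c_{k+1}$, say $W=W_1c_{k+1}W_2$. Now take $K=\mathbb Z$ and $\xi=\zeta=1$. The choice $\theta_0(w)=|w|$ shows that $W_1$ has no factor $a$ or $b$. The separate choice $\theta_2(w)=-|w|$ shows that $W_2$ has no factor $c_i$ with $i\le k$. So $W=c_{i_l}\cdots c_{i_1}c_{k+1}w$ with $i_1,\dots,i_l\le k$ and $w\in\{a,b\}^*$.

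Finally, let $K$ be the free group on $a,b$, with any order making it a totally ordered group. Take $\xi=1$ and $\zeta=2$, let $\theta_1$ be the inclusion, and let $\theta_2(a)=\theta_2(b)=\min\{\ut,g_1,\dots,g_k\}$. Then $\theta_2(h_i)\le g_i$ for $1\le i\le k$, so
\[
(1,\,g_{i_l}^{-1}\cdots g_{i_1}^{-1}w)=oW\le om=(1,g_0).
\]
Repeating the construction with the reverse order on $K$, we conclude that $w=g_{i_1}\cdots g_{i_l}g_0$. Exchanging the roles of $x$ and $z$ gives $w=h_{i_1}\cdots h_{i_l}h_0$.
\end{proof}

\begin{theorem}\label{thm:can}
The equational theory of cancellative residuated lattices is undecidable. It is $\Sigma^0_1$-complete, even for equations in five variables. Moreover, every class of cancellative residuated lattices that contains the conuclear images of $\ell$-groups has an undecidable equational theory.
\end{theorem}

\begin{proof}
We show that \eqref{eq:main}, formed from the terms above, holds in such a class if and only if the instance has a solution. If $i_1,\dots,i_l$ is a solution with common word $w$, then the inequalities $c_ixg_i\le x$ and $c_izh_i\le z$ yield
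\[
c_{i_l}\cdots c_{i_1}c_{k+1}w\le xg_0\wedge zh_0
\]
in every residuated lattice. So \eqref{eq:main} holds in $\CanRL$, by Lemma~\ref{lem:positive}.

If there is no solution, we apply Lemma~\ref{lem:negative} to the canonical valuation in the free $\ell$-group on $a,b,x,z$. Conditions (i) and (ii) hold by Lemma~\ref{lem:pcp}. For (iii), each subterm in question either lies above some $c_j$ or is a product of terms that do.

Lastly, the equational theory of $\CanRL$ is finitely based and hence recursively enumerable.
\end{proof}

\begin{corollary}
The free cancellative residuated lattice on five generators has an unsolvable word problem, and no sound and complete calculus for $\CanRL$ has an effective terminating proof search.
\end{corollary}

Our equations hold in all commutative and in all integral cancellative residuated lattices whenever $k\ge1$, so the reduction says nothing about these two subvarieties.

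\section{The Structure of Divisible Residuated Lattices}\label{sec:structure}

In this section we describe integral GBL-algebras locally by maps on a chain. The approach goes back to Holland's representation of $\ell$-groups~\cite{Hol63}. Related representations by functions are known for basic pseudo hoops~\cite{BDK12} and hereditary arithmetics~\cite{RY16}. We begin with the algebras that will serve as building blocks.

Partial injections on a chain $\Omega$ are written on the right. We put $pf=-\infty$ if $pf$ is undefined and $qf^{-1}=+\infty$ if $qf^{-1}$ is undefined, and define $\le,\wedge,\vee$ pointwise. A \emph{shift} is an order-isomorphism $f\le\id$ from an upset of $\Omega$ onto a downset of $\Omega$, possibly empty. For shifts $g\le f$, let $f\ld g$ be the partial map that agrees with $f^{-1}g$ on $\ran f$ and with $\id$ elsewhere. It is strictly increasing on its domain, but need not be a shift. Dually, the inverse of $g/f$ agrees with $fg^{-1}$ on $\dom f$ and with $\id$ elsewhere. For arbitrary shifts $f,g$, put $f\ld g=f\ld(f\wedge g)$ and $g/f=(f\wedge g)/f$. Here and below, \emph{dually} means that products and chains are reversed and partial maps are inverted.

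For shifts $f,g,h$, we have $fh\le g\iff h\le f\ld g$ and $f(f\ld g)=f\wedge g$, and dually. Consider a set of shifts that contains $\id$, has a least element $0$, and is closed under $\wedge,\vee,\ld,/$ and
\[
f*g=fg\vee 0 .
\]
As $(f*g)*h=fgh\vee0=f*(g*h)$, such a set is an integral GBL-algebra. We call the following two kinds of examples \emph{elementary}.

\begin{enumerate}[(1)]
\item Given an automorphism $0\le\id$ of $\Omega$, take all automorphisms between $0$ and $\id$. This is a pseudo MV-algebra (see~\cite{Dvu02}).
\item Let $\Omega=I\times\Lambda$, ordered lexicographically, where $I$ is a convex subset of $\mathbb Z$ with at least two elements and $\Lambda$ is a non-empty chain. Take all maps
\[
(i,\lambda)f=(i-|f|,\lambda f_i)\qquad(i,\ i-|f|\in I),
\]
where the \emph{degree} $|f|$ is $0$ or $1$ and the $f_i$ are automorphisms of $\Lambda$, with all $f_i\le\id$ in degree $0$ and all $f_i\ge\id$ in degree $1$. The least element is $(i,\lambda)\mapsto(i-1,\lambda)$. This is a kite in the sense of~\cite{DK14}.
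\end{enumerate}

In a kite, maps of degree $1$ lie below those of degree $0$, and lattice operations within a degree are componentwise. The product $f*g$ has degree $|f|+|g|$, and $f\ld g$ and $g/f$ have degree $|g|-|f|$, where degree $2$ stands for the least element and degree $-1$ for $\id$. Their $i$th components are, respectively,
\begin{equation}\label{eq:kite}
f_i\,g_{i-|f|},\qquad f_{i+|f|}^{-1}\,g_{i+|f|},\qquad g_i\,f_{i+|f|-|g|}^{-1},
\end{equation}
met with $\id$ in degree $0$, joined with $\id$ in degree $1$, and read as $\id$ if a component involved does not exist.

For the rest of this section, fix an integral GBL-algebra $\m A$. By divisibility, every element $xa$ has the form $ay$, and conversely. For $X,Y\subseteq A$, we write $XY$ for the \emph{upward closure} of $\{xy\mid x\in X,\,y\in Y\}$, omitting braces around singletons. A \emph{filter} is an upward closed submonoid; normality is not required. A proper filter $P$ is \emph{prime} if $a\vee b\in P$ implies $a\in P$ or $b\in P$. A \emph{value} of $t\in A$ is a filter $P$ maximal among those omitting $t$. Values are prime: if $a,b\notin P$, then $(wa)^n,(wb)^n\le t$ for some $w\in P$ and $n$, and so $(w(a\vee b))^{2n}\le t$.

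For prime filters $P,Q$, write $a\colon P\to Q$ if
\[
xa=ay\quad\text{implies}\quad(x\in P\iff y\in Q).
\]
We say that $a$ \emph{leaves} $P$ if $xa\in Pa$ implies $x\in P$. Dually, $a$ \emph{enters} $Q$ if $ay\in aQ$ implies $y\in Q$.

\begin{lemma}\label{lem:arrows}
Let $P$ be a prime filter.
\begin{enumerate}[(a)]
\item $a$ leaves $P$ if and only if $a\colon P\to Q$ for some $Q$. In this case, $Pa=aQ$ and $Q=\{y\mid ay\in Pa\}$.
\item If $a$ leaves $P$, then so does every element of $Pa$. Moreover, $Pa$ is closed under meets, and $b\vee c\in Pa$ implies $b\in Pa$ or $c\in Pa$.
\item If $a$ and $b$ leave $P$, then $Pa\subseteq Pb$ or $Pb\subseteq Pa$.
\item If $ab\colon P\to R$, then $a\colon P\to Q$ and $b\colon Q\to R$ for some $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a\colon P\to Q$, then clearly $Pa=aQ$. If also $xa\in Pa$, then $xa=ay\ge aw$ for some $y\in A$ and $w\in Q$. So $xa=a(y\vee w)$ and $x\in P$. Thus $a$ leaves $P$, and the description of $Q$ follows.

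Conversely, let $a$ leave $P$ and put $Q=\{y\mid ay\in Pa\}$. This is a filter, since $wa\le ay$ and $w'a\le ay'$ give $ww'a\le ayy'$. If $xa=ay$, then $x\in P\iff y\in Q$. In particular, $Q$ is proper. It is prime because $xa=ay$ and $x'a=ay'$ give $(x\vee x')a=a(y\vee y')$.

(b) Let $b\in Pa$, so that $wa=bz$ for some $w\in P$ and $z\in A$. If $w'b\le xb$ with $w'\in P$, then $w'wa\le xwa\le xa$, so $x\in P$. Closure under meets follows from $ww'a\le wa\wedge w'a$. If $j=b\vee c\in Pa$, write $b=xj$ and $c=x'j$. Then $(x\vee x')j=j$ and $j$ leaves $P$, so $x\in P$ or $x'\in P$. Hence $b$ or $c$ is in $Pj\subseteq Pa$.

(c) By (b), one of $a,b$ belongs to $P(a\vee b)\subseteq Pa\cap Pb$.

(d) By (a) and (b), $a\colon P\to Q$ for some $Q$. If $yb=bz$, choose $x$ with $xa=ay$. Then $xab=abz$, so $y\in Q\iff x\in P\iff z\in R$.
\end{proof}

An \emph{arrow} from $P$ to $Q$ is a set $F=Pa=aQ$ with $a\colon P\to Q$, and $a$ is a \emph{label} of $F$. The set $F$ determines its source $P=\{x\mid xF\subseteq F\}$ and, dually, its target. Every $b$ with $Pb=F$ or $bQ=F$ is a label. The identity arrow at $P$ is $P$ itself. Arrows $F,G$ with labels $a\colon P\to Q$ and $b\colon Q\to R$ are \emph{composable} if $ab$ leaves $P$. Since $FG=Pab$, this does not depend on the labels, and $FG$ is then an arrow from $P$ to $R$. We have the following factorization property and its dual:
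\begin{quote}
$(\dagger)$\quad If $F\subseteq H$ are arrows with source $P$, there is exactly one arrow $G$ such that $F,G$ are composable and $FG=H$.
\end{quote}
Indeed, a label $a$ of $F$ lies above a label of $H$, which we write as $ab$ and split by Lemma~\ref{lem:arrows}(d). Suppose that $G\subseteq G'$ are two solutions. Then $G'=GK$ by the existence part. For labels $b$ of $G$ and $z$ of $K$, we get $abz\in Pab$. So $z$ belongs to the target of $G$, and $G'=G$.

Next we unfold the arrows into a chain. This plays the role of the passage from a pseudo MV-algebra to its $\ell$-group in~\cite{Dvu02}. By an \emph{interval} we mean a set $[q,p]$ with $q\le p$.

\begin{lemma}\label{lem:chain}
For every prime filter $P$ there are a chain $\Omega$, prime filters $P_p$ $(p\in\Omega)$, sets $E_{pq}\subseteq A$ $(p\ge q)$, and a family of intervals, called \emph{short}, with the following properties.
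\begin{enumerate}[(a)]
\item $P=P_o$ for some $o\in\Omega$; also $E_{pp}=P_p$ and $E_{pq}E_{qr}=E_{pr}$.
\item Subintervals of short intervals are short, and every interval can be cut into finitely many consecutive short intervals.
\item If $[q,p]$ is short, then $E_{pq}$ is an arrow from $P_p$ to $P_q$. Given $p$, every arrow with source $P_p$ arises in this way from exactly one $q$, and dually.
\item If $[q,p]$ and $[r,q]$ are short, then $E_{pq},E_{qr}$ are composable if and only if $[r,p]$ is short.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{path} is a finite sequence of consecutive non-identity arrows, with one empty path at each prime filter. A \emph{subdivision} of a non-identity arrow $F$ with source $Q$ is a path starting at $Q$ whose labels multiply to a label of $F$. By Lemma~\ref{lem:arrows} and $(\dagger)$, taking partial products is a bijection between the subdivisions of $F$ and the finite sets of arrows with source $Q$ lying strictly between $Q$ and $F$. Enlarging such a set subdivides the members of the path. Hence any two subdivisions of a path, formed arrow by arrow, have a common subdivision. Identifying paths that have a common subdivision, we obtain a category $\mathcal K$ in which only the identities are invertible.

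The product of the arrows of a path, as a subset of $A$, is invariant under subdivision. So a path is equivalent to a single arrow exactly when the product of its labels leaves its source, and the arrow is then unique. By Lemma~\ref{lem:arrows}(d), this property passes to subpaths.

The category $\mathcal K$ is cancellative. Indeed, a common subdivision of $F\alpha$ and $F\beta$ begins in two ways with a subdivision of $F$. These coincide, as partial products within a subdivision of $F$ increase strictly. So $\alpha=\beta$ in $\mathcal K$, and cancellation on the other side is dual. Also, of two morphisms with the same source, one is a left factor of the other. To see this, compare their first arrows by Lemma~\ref{lem:arrows}(c), subdivide the larger one, remove the common first arrow, and use induction on the total length. The dual holds too.

By Ore's theorem~\cite[Sec.~II.3]{Deh15}, a cancellative category in which any two morphisms with the same source have a common right multiple embeds into a groupoid of fractions $\alpha\beta^{-1}$. Here each fraction or its inverse belongs to $\mathcal K$. Let $\Omega$ be the set of morphisms of this groupoid with source $P$, and put $p\ge q$ if $p^{-1}q\in\mathcal K$. This is a total order. Let $P_p$ be the target of $p$, let $E_{pq}$ be the product of the arrows of $p^{-1}q$, and call $[q,p]$ short if $p^{-1}q$ is a single arrow or an identity. Then (a)--(d) follow from the preceding paragraphs.
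\end{proof}

Fix $P$ and such a chain. Intervals that are not short are called \emph{long}. Note that $E_{pq}$ increases with $[q,p]$, strictly so among short intervals with a common upper or lower endpoint. Each $a\in A$ acts on $\Omega$ as a partial injection:
\[
pa=q\quad:\Longleftrightarrow\quad [q,p]\text{ is short and $a$ is a label of }E_{pq}.
\]
Thus $pa$ is defined exactly when $a$ leaves $P_p$, and $qa^{-1}$ is defined exactly when $a$ enters $P_q$. Lemmas~\ref{lem:arrows} and~\ref{lem:chain} translate into the rules
\begin{gather}
a\in E_{pq}\iff pa\ge q\iff qa^{-1}\le p\qquad\text{for short }[q,p],\label{eq:member}\\
p(a\vee b)=\max\{pa,pb\},\qquad p(a\wedge b)=\min\{pa,pb\},\label{eq:lattice}\\
p(ab)=r\iff (pa)b=r\text{ and }[r,p]\text{ is short}.\label{eq:product}
\end{gather}
The next lemma gives the corresponding information about residuals.

\begin{lemma}\label{lem:res}
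Let $q\in\Omega$.
\begin{enumerate}[(a)]
\item If $-\infty<qc<q$ and $y\ld c\le w\ld c$ for some $w\in P_q$, then $y\in P_q$.
\item If $-\infty<q(a\ld b)<q$, then $qa^{-1}$ is defined.
\item If $qa^{-1}$ is undefined, then $aE_{qr}=aP_q$ for all $r\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $c'=(y\vee c)\ld c$ lies above $c$, so it leaves $P_q$. Also $wc'\le c=(y\vee c)c'$. Hence $y\vee c\in P_q$, while $c\notin P_q$.

(b) Let $c=a\ld b$. If $aw\le ay$ with $w\in P_q$, then $y\ld c=ay\ld b\le aw\ld b=w\ld c$. So $y\in P_q$ by (a), and $a$ enters $P_q$.

(c) Suppose first that $[r,q]$ is short and $z\in E_{qr}$. Then $c=a\ld az\ge z$ is defined at $q$, so $c\in P_q$ by (b), and $az=ac\in aP_q$. In general, we use induction on the number of short pieces of $[r,q]$. Let $[q',q]$ be the first piece, with label $z$. By~\eqref{eq:product}, $q'(az)^{-1}$ is undefined, so
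\[
aE_{qr}=azE_{q'r}=azP_{q'}=aE_{qq'}=aP_q.\qedhere
\]
\end{proof}

We now show that the boundary between short and long intervals is the graph of a shift. The calculation with $k\ld a$ below is a non-commutative version of one used for hoops in~\cite{BF00}.

\begin{lemma}\label{lem:u}
There is a shift $u$ such that $[q,p]$ is long if and only if $pu\ge q$. Moreover, if $pu=r$ and $a\in A$, then $pa$ is defined if and only if $ra^{-1}$ is defined.
\end{lemma}

\begin{proof}
Let $p$ be the upper endpoint of a long interval. We claim that $p$ is the upper endpoint of a long interval that is minimal under inclusion. By Lemma~\ref{lem:chain}, there are $a,b$ such that $q=pa$ and $qb$ are defined, but $p(ab)$ is not. Put
\[
z=ab,\qquad c=a\ld z,\qquad k=z/c .
\]
Then $b\le c$, $a\le k$, $ac=kc=z$, and $c=k\ld z$. So $r=qc$ is defined and, by~\eqref{eq:product}, $[r,p]$ is long. In particular, $r<q<p$. For $y=k\ld a$, we have $ky=a$ and $y\ld c=ky\ld z=c$. Hence $y\in P_q$ by Lemma~\ref{lem:res}(a). It follows that $kP_q=aP_q$, that is, $pk=q$.

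Let $r<r'\le q$. By~\eqref{eq:lattice}, there is $w\ge c$ with $qw=r'$. As $c=w(w\ld c)$, the element $w\ld c=kw\ld z$ maps $r'$ to $r$. By Lemma~\ref{lem:res}(b), $r'(kw)^{-1}$ is defined. By~\eqref{eq:product} and injectivity, it equals $p$, so $[r',p]$ is short. Since $k=z/c$, the dual argument shows that $[r,p']$ is short for $q\le p'<p$. This proves the claim.

Put $pu=r$ if $[r,p]$ is a minimal long interval. By minimality, $u$ is a strictly increasing partial map. By the claim and its dual, its domain is the upset of all upper endpoints of long intervals, and its range is the downset of all lower endpoints. So $u$ is the required shift.

For the second assertion, by duality it suffices to refute the assumption that $pu=r$ and $ra^{-1}$ is defined, while $pa$ is not. In this situation $ra^{-1}<p$. A long interval has an interior point, so we can choose $q$ with $r<q<p$ and $ra^{-1}\le q$. As $a$ does not leave $P_p$, there is $x\notin P_p$ with $xa\in P_pa$. Joining $x$ with a label of $E_{pq}$ and then increasing $q$, we may assume that $px=q$. By~\eqref{eq:member}, $qa\ge r$. If $qa>r$, then $p(xa)$ would be defined, and hence so would $pa$. Thus $qa=r$.

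Now $x'=xa/a$ satisfies $x\le x'\in P_p$ and $x'a=xa$. By~\eqref{eq:member}, $p'x'=q$ for some $p'\le p$, and $p'\ne p$ since $px'=p$. So $[r,p']$ is short and $p'(xa)=p'(x'a)=r$. Injectivity of $a$ gives $p'x=q=px$, contradicting injectivity of $x$.
\end{proof}

For $a\in A$, let $p\bar a=pa$ if $pa$ is defined, and $p\bar a=pu$ otherwise. By Lemma~\ref{lem:u}, $\bar a$ is injective, and its inverse is obtained in the same way from $a^{-1}$ and $u^{-1}$. Hence for $p\ge q$,
\[
p\bar a\ge q\iff\bigl([q,p]\text{ is long or }a\in E_{pq}\bigr)\iff q\bar a^{-1}\le p .
\]
The middle condition persists when the interval is enlarged, so $\bar a$ is a shift.

Let $D$ be the union of all the sets $E_{pq}$. If $[q,p]$ is long, then $E_{pq}=zP_q$, where $z$ is a product of labels of short pieces of $[q,p]$. Here $qz^{-1}$ is undefined, by~\eqref{eq:product}. So $E_{pr}=zE_{qr}=E_{pq}$ for $r\le q$, by Lemma~\ref{lem:res}(c). Together with its dual, this shows that $E_{pq}=D$ for every long interval. Therefore
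\begin{equation}\label{eq:bar}
a\in E_{pq}\iff p\bar a\ge q\qquad(a\in D,\ p\ge q).
\end{equation}
In particular, $\bar a$ is non-empty for $a\in D$. For $a\notin D$, we have $\bar a=u$.

\begin{proposition}\label{prop:bar}
Let $a,b\in A$.
\begin{enumerate}[(a)]
\item $\bar\ut=\id$, $\overline{a\wedge b}=\bar a\wedge\bar b$, $\overline{a\vee b}=\bar a\vee\bar b$, and $\overline{ab}=\bar a\bar b\vee u$.
\item If $a\ld b\in D$, then $\overline{a\ld b}=\bar a\ld\bar b$, and dually.
\item $D$ is a filter.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use~\eqref{eq:lattice} and~\eqref{eq:product}, noting that $u\bar b\le u$ and $\bar au\le u$.

(b) Let $c=a\ld b$ and $\gamma=\bar a\ld\bar b$. Replacing $b$ by $a\wedge b$, we may assume that $b=ac$. We first show that $q\bar c=r\in\Omega$ implies $q\gamma=r$. Note that $c\in E_{qr}$ by~\eqref{eq:bar}.

Suppose that $qa^{-1}$ is undefined. Then $b=ac\in aP_q$ by Lemma~\ref{lem:res}(c), so $c\in P_q$ and $r=q$. Also $q\gamma=q$: either $q\notin\ran\bar a$, or there is $p$ with $q=p\bar a=pu$, and then $p\bar b=q$.

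Suppose instead that $pa=q$. Then $q\gamma=p\bar b=\max\{r,pu\}$ by (a). If $r'=pu$ is defined, then $ac\in E_{pr}\subseteq D=E_{pr'}=aE_{qr'}$. By residuation, $c\in E_{qr'}$, so $r\ge r'$. Thus $q\gamma=r$.

It remains to exclude a point $q\in\dom\gamma\setminus\dom\bar c$. Choose $q'\in\dom\bar c$. Then $q<q'$, so $q\gamma<q'\gamma=q'\bar c$. As $\ran\bar c$ is a downset, $q\gamma=q''\bar c=q''\gamma$ for some $q''\in\dom\bar c$. This contradicts injectivity of $\gamma$.

(c) Clearly $D$ is an upset containing $\ut$. Let $a,b\in D$ and $c=a\ld ab$. Then $c\ge b$, so $c\in D$, and by (b), $\bar c$ fixes every point outside $\ran\bar a$. If $\ran\bar a$ and $\dom\bar c$ were disjoint, then $\ran\bar a$ and $\ran\bar c$ would be disjoint non-empty downsets of a chain, which is impossible. So $p\bar a=q$ and $q\bar c=r$ for some $p,q,r\in\Omega$. By~\eqref{eq:bar}, $ab=ac\in E_{pq}E_{qr}\subseteq D$.
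\end{proof}

The fact that these residuals are again shifts is very restrictive, and accounts for the appearance of kites.

\begin{lemma}\label{lem:classify}
For each $d\in D$, the shifts $\bar a$ with $a\ge d$ belong to an elementary algebra on $\Omega$ with least element $\bar d$.
\end{lemma}

\begin{proof}
If $\bar d$ is an automorphism, so is every shift above it. Otherwise, since the dual of a kite is a kite, we may assume that $\bar d$ is not total. The set $C=\{\bar a\mid a\in D\}$ consists of non-empty shifts and is closed under meets and residuals. For $g\le f$ in $C$, the set
\[
\ran(f\ld g)=\ran g\cup(\Omega\setminus\ran f)
\]
is a downset, so $f$ is onto or $\ran f=\ran g$. Taking meets, we see that all non-surjective members of $C$ have the same range. Dually, all non-total members have the same domain.

Define downsets of $\Omega\cup\{-\infty\}$ by $X_0=\{-\infty\}$ and $X_{n+1}=X_0\cup\{p\mid p\bar d\in X_n\}$. They increase with $n$. We claim that for all total $f\in C$, non-total $g\in C$, and $p\in\Omega$,
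\[
(\mathrm A_n)\quad pf\in X_n\iff p\in X_n,\qquad\qquad
(\mathrm B_n)\quad pg\in X_n\iff p\in X_{n+1}.
\]
Statement $(\mathrm A_0)$ is trivial. Assume $(\mathrm A_n)$. If $g\le g'$ are non-total, then $g=g'(g'\ld g)$, and $g'\ld g$ is total because $\dom g=\dom g'$. So $pg\in X_n\iff pg'\in X_n$. Comparing an arbitrary non-total $g$ with $\bar d$ through $g\wedge\bar d$ gives $(\mathrm B_n)$. Next, for total $f$, the map $g=f\wedge\bar d$ is non-total, and $g=fh$ with $h=f\ld g$. So $h$ is non-total, and $(\mathrm B_n)$ for $g$ and $h$ gives $(\mathrm A_{n+1})$.

The endpoints of any short interval are related by a member of $C$, and $X_1$ meets $\Omega$. By the claim and Lemma~\ref{lem:chain}(b), the sets $\Omega_n=X_{n+1}\setminus X_n$ therefore cover $\Omega$. Total members of $C$ map $\Omega_n$ into $\Omega_n$. The others are undefined on $\Omega_0$ and map $\Omega_{n+1}$ into $\Omega_n$. Hence $I=\{n\mid\Omega_n\ne\emptyset\}$ is an initial segment of $\mathbb N$ containing $0$ and $1$.

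We check that these maps between non-empty layers are onto. If $I=\mathbb N$, this holds because ranges are downsets. Suppose that $N=\max I$. The non-total members of $C$ have a common range $Y$, disjoint from $\Omega_N$. The range of a total member meets $\Omega_N$, so it differs from $Y$ and equals $\Omega$. There is a short interval $[r,p]$ with $p\in\Omega_N$ and $r\notin\Omega_N$. Every $q\ge r$ outside $\Omega_N$ is then the image of $p$ under a member of $C$, necessarily a non-total one. Thus $Y=\Omega\setminus\Omega_N$.

Identifying $\Omega_n$ with $\Lambda=\Omega_0$ by means of the $n$-fold composite of $\bar d$, we obtain $\Omega=I\times\Lambda$ and $(i,\lambda)\bar d=(i-1,\lambda)$. Every member of $C$ above $\bar d$ belongs to the corresponding kite.
\end{proof}

We can now prove the structure theorem. It may be viewed as a local form of the Blok--Ferreirim decomposition that needs no normality assumption.

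\begin{theorem}\label{thm:structure}
Let $\m A$ be an integral GBL-algebra, $P$ a value of $t\in A$, and $S\subseteq A$ finite. Then there are a filter $D\supseteq P\cup\{t\}$, an elementary algebra $\m C$, a point $o$ of its chain, and a map $\varphi\colon A\to C$ preserving $\wedge,\vee,\cdot,\ut$ such that
\begin{enumerate}[(a)]
\item $a\in P$ if and only if $\varphi(a)$ fixes $o$;
\item $\varphi(a)=0$ for all $a\notin D$;
\item $\varphi(a\ld b)=\varphi(a)\ld\varphi(b)$ whenever $a,b\in S$ and $a\ld b\in D$, and dually.
\end{enumerate}
If $S$ contains a least element of $\m A$, then $\varphi$ maps it to $0$.
\end{theorem}

\begin{proof}
Take $\Omega$ and $o$ from Lemma~\ref{lem:chain}. Suppose first that $\Omega\ne\{o\}$. Then some non-identity arrow has source or target $P$. So the filter $D$ constructed above properly contains $P$, and hence contains $t$. Let $d$ be the meet of $\{t\}\cup(S\cap D)$, let $\m C$ be given by Lemma~\ref{lem:classify}, and put
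\[
\varphi(a)=\overline{a\vee d}=\bar a\vee\bar d .
\]
By Proposition~\ref{prop:bar}(a) and $u\le\bar d$, this map preserves $\wedge,\vee,\cdot,\ut$. Property (a) holds because $d\notin P$ and $u$ has no fixed points. Property (b) and the last assertion are immediate. For (c), if $a\in D$, then $b\ge a(a\ld b)$ is in $D$. So $a$, $b$, and $a\ld b$ all lie above $d$, and Proposition~\ref{prop:bar}(b) applies. If $a\notin D$, then $\bar a=u\le\bar b$, and both sides equal $\id$ by the same proposition.

Suppose now that $\Omega=\{o\}$, so that no $a\notin P$ leaves or enters $P$. In this case, let $D$ be the filter generated by $P\cup\{t\}$. Let $\m C$ be the two-element elementary algebra on $\mathbb Z$ with least element $n\mapsto n-1$, choose any point of $\mathbb Z$, and let $\varphi$ be the characteristic function of $P$. Only (c) needs proof. If $a\in P$, then $a\ld b\in P\iff b\in P$, as required. If $a\notin P$, the upset $N=\{y\mid ay\in aP\}$ properly contains $P$. It is a filter: if $aw\le ay$ and $aw'\le ay'$ with $w,w'\in P$, then, writing $aw=xa$,
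\[
aww'=xaw'\le xay'=awy'\le ayy'.
\]
Hence $D\subseteq N$. So $a\ld b\in D$ implies $b\ge a(a\ld b)\in aP$, and therefore $a\ld b\in P$. The other residual is dual.
\end{proof}

\section{Divisibility and Decidability}\label{sec:dec}

In this section we turn Theorem~\ref{thm:structure} into a decision procedure. We first give a converse construction, which adapts the poset products of~\cite{JM09,JM10} to filters that need not be normal. For $\m B\in\IGBL$, a filter $D$ of $\m B$, and an elementary algebra $\m C$, define a conucleus on $\m B\times\m C$ by $\sigma(b,c)=(b,c)$ if $b\in D$ and $\sigma(b,c)=(b,0)$ otherwise. We denote its image by $\m B\ltimes_D\m C$.

\begin{lemma}\label{lem:glue}
$\m B\ltimes_D\m C$ is an integral GBL-algebra, and its first projection is a homomorphism onto $\m B$.
\end{lemma}

\begin{proof}
Only divisibility needs proof. Let $(b,c)\le(b',c')$. If $b\in D$, then $b'\ld b\in D$ and $(b,c)=(b',c')(b'\ld b,c'\ld c)$. Otherwise, $c=0$ and $(b,c)=(b',c')(b'\ld b,0)$. The other side is dual.
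\end{proof}

Fix a finite set $\Sigma$ of terms closed under subterms. A \emph{type} is a set of the form $\{s\in\Sigma\mid\nu(s)\in F\}$, where $\nu$ is a valuation in an integral GBL-algebra and $F$ is a filter of that algebra. For $T'\subseteq\Sigma$ and $s\in\Sigma$, let $s^{T'}$ be obtained from $s$ by replacing the outermost occurrences of subterms not in $T'$ by the constant $0$. We write $T\prec T'$ if $T\subsetneq T'$ and
\begin{equation}\label{eq:step}
T=\{s\in\Sigma\mid \mu(s^{T'})\text{ fixes }o\}
\end{equation}
for some valuation $\mu$ in an elementary algebra and some point $o$ of its chain.

\begin{proposition}\label{prop:types}
A set $T\subseteq\Sigma$ is a type if and only if for each $t\in\Sigma\setminus T$ there are a set $T_t\supseteq T$ omitting $t$ and a type $T'_t$ such that $T_t\prec T'_t$.
\end{proposition}

\begin{proof}
Let $T$ be the type given by $\nu$ and $F$, and let $t\in\Sigma\setminus T$. Extend $F$ to a value $P$ of $\nu(t)$ and apply Theorem~\ref{thm:structure} with $S=\nu[\Sigma]$. Let $T_t$ and $T'_t$ be the types given by $P$ and $D$. Then $T\subseteq T_t\subseteq T'_t$ and $t\in T'_t\setminus T_t$. Put $\mu(x)=\varphi\nu(x)$ for each variable $x$. Induction on $s\in\Sigma$, using parts (b) and (c) of the theorem, gives $\mu(s^{T'_t})=\varphi\nu(s)$. By part (a), $T_t\prec T'_t$.

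For the converse, the trivial algebra and direct products show that $\Sigma$ is a type and that types are closed under intersection. Since $T$ is the intersection of the sets $T_t$, it suffices to show that a set defined by~\eqref{eq:step} is a type whenever $T'$ is. Let $T'$ be given by a valuation $\nu$ in $\m B$ and a filter $D$, and let $\mu$ take values in $\m C$. Assign to each variable $x\in\Sigma$ the element $(\nu(x),\mu(x^{T'}))$ of $\m B\ltimes_D\m C$. Then every $s\in\Sigma$ takes the value $(\nu(s),\mu(s^{T'}))$. Indeed, the first coordinate is $\nu(s)$. If $s\notin T'$, this forces the second coordinate to be $0$. If $s\in T'$, the outermost operation is computed coordinatewise, and induction applies. The filter $\{(b,c)\mid c\text{ fixes }o\}$ now gives the required type.
\end{proof}

Every equation is equivalent to one of the form $\ut\le t$. If $t\in\Sigma$, this fails in $\IGBL$ exactly when some type omits $t$. So downward induction on the size of a type, following the proof above, yields a generating class.

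\begin{corollary}\label{cor:gen}
The variety $\IGBL$ is generated by the algebras obtained from the trivial algebra by finitely many applications of binary direct products and the constructions $\m B\mapsto\m B\ltimes_D\m C$ with $\m C$ elementary.
\end{corollary}

It remains to decide the relation $\prec$, for which we use the diagrams of Holland and McCleary~\cite{HM79}. The input size is the total length $n$ of the terms in $\Sigma$.

\begin{lemma}\label{lem:np}
Given $\Sigma$, $T$, and $T'$, the problem of deciding whether $T\prec T'$ is in NP.
\end{lemma}

\begin{proof}
Consider first the following problem: given finitely many $\ell$-group terms, decide whether there are automorphisms of a chain and a point fixed by exactly a prescribed selection of these terms. This problem is in NP. Push all inverses to the variables. Evaluating a term at a point then applies each variable occurrence once, so only linearly many points are involved. We guess this finite chain and the required strictly increasing partial maps, and check the evaluations. Every successful guess can be realized in $\mathbb Q$, where finite partial order-isomorphisms extend to automorphisms.

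For elementary algebras of the first kind, take a new variable $z$. Replace $0$ by $z\wedge\ut$, each variable $x$ by $(x\vee z)\wedge\ut$, and the product and residuals by
\[
fg\vee(z\wedge\ut),\qquad f^{-1}g\wedge\ut,\qquad gf^{-1}\wedge\ut .
\]
This turns~\eqref{eq:step} into an instance of the problem above, of linear size.

For kites, translate $I$ so that $o=(0,\lambda)$. Guess $I\cap[-n,n]$ and the degrees of the variables, which determine the degrees of all subterms. A map of degree $1$ has no fixed point, and a map $f$ of degree $0$ fixes $o$ exactly when $f_0$ fixes $\lambda$. Represent the components of a variable $x$ by $x_i\wedge\ut$ or $x_i\vee\ut$, according to its degree, with independent variables $x_i$. By~\eqref{eq:kite}, a component of the result of an operation uses at most one component of each argument, once, with an index changed by at most $1$. So the required components are $\ell$-group terms of linear size, computable from the guessed data.
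\end{proof}

\begin{theorem}\label{thm:gbl}
The equational theories of GBL-algebras and of integral GBL-algebras are decidable and PSPACE-complete.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:types} gives a recursive test for being a type. Each call runs through the choices of $t,T_t,T'_t$, tests $T_t\prec T'_t$ by Lemma~\ref{lem:np}, and calls itself on $T'_t$. As $T'_t$ properly contains $T$, the recursion depth is at most $|\Sigma|$, and the test uses polynomial space. Running through the subsets that omit a given term, we see that the equational theory of $\IGBL$ is in PSPACE. By the product decomposition of~\cite{GT05}, an equation holds in $\GBL$ if and only if it holds in both $\IGBL$ and $\LG$. The equational theory of $\LG$ is in coNP~\cite{GM16}, so that of $\GBL$ is in PSPACE.

For hardness, we use the theorem of Hor\v{c}\'ik and Terui~\cite{HT11} that a non-trivial variety of pointed residuated lattices has a PSPACE-hard equational theory if it has the disjunction property: whenever it satisfies $\ut\le s\vee t$, it satisfies $\ut\le s$ or $\ut\le t$. An unconstrained extra constant behaves as a variable, so it suffices to verify this property for $\IGBL$. If $\ut\le s$ and $\ut\le t$ both fail, they fail under a single valuation in a product $\m B$. Lift this valuation to $\m B\ltimes_{\{\ut\}}\m C$, where $\m C$ has two elements. The unit of this algebra is join-irreducible, so $\ut\le s\vee t$ fails.

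Finally, let $s^-$ be obtained from $s$ by meeting every variable and every residual with $\ut$. Then $s^-\approx t^-$ holds in a residuated lattice exactly when $s\approx t$ holds in its negative cone~\cite{JT02}. The negative cones of GBL-algebras are the integral GBL-algebras, so hardness transfers to $\GBL$.
\end{proof}

\section{Pseudo BL-Algebras}\label{sec:bl}

The same method applies to the non-commutative counterparts of H\'ajek's BL-algebras. A \emph{pseudo BL-algebra} is an integral GBL-algebra with a constant $0$ for its least element that satisfies
\[
(x\ld y)\vee(y\ld x)\approx\ut\approx(x/y)\vee(y/x).
\]
Pseudo MV-algebras and kites, and hence all elementary algebras, are examples~\cite{DK14}. We now allow $0$ in terms and assume that $0\in\Sigma$. A set $T\subseteq\Sigma$ is a \emph{prime type} if it is given by a valuation in a pseudo BL-algebra and a prime or improper filter.

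\begin{lemma}\label{lem:prime}
A set $T\subsetneq\Sigma$ is a prime type if and only if $T\prec T'$ for some prime type $T'$.
\end{lemma}

\begin{proof}
Let $T$ be given by $\nu$ and a prime filter $F$. Then $t=\bigvee\nu[\Sigma\setminus T]$ is not in $F$, and any value $P\supseteq F$ of $t$ also gives $T$. Take $D$ from Theorem~\ref{thm:structure} with $S=\nu[\Sigma]$. For all $a,b$, one of $a\ld b$ and $b\ld a$ belongs to $P$, and hence to $D$. Since $(a\vee b)(a\ld b)\le b$, it follows that $D$ is prime or improper. As $t\in D$, the prime type $T'$ given by $D$ properly contains $T$. Then $T\prec T'$ as in Proposition~\ref{prop:types}.

Conversely, the filter used in the second half of the proof of Proposition~\ref{prop:types} is prime or improper. So it suffices to check that $\m B\ltimes_D\m C$ is a pseudo BL-algebra when $\m B$ is one and $D$ is prime or improper. Consider elements $(b,c)$ and $(b',c')$. If both $b\ld b'$ and $b'\ld b$ are in $D$, the first defining equation holds coordinatewise. Otherwise, say $b'\ld b\notin D$. Then $b\ld b'\in D$ and $b\notin D$, so $c=0$ and $(b,c)\ld(b',c')=(b\ld b',\id)$. The equation again follows, and the second equation is dual.
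\end{proof}

\begin{theorem}\label{thm:bl}
The equational theory of pseudo BL-algebras is coNP-complete.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of $0$ and the subterms of $t$. By Lemma~\ref{lem:prime}, $\ut\le t$ fails in some pseudo BL-algebra if and only if there is a sequence $T_0\prec\dots\prec T_l=\Sigma$ with $t\notin T_0$. Here $l\le|\Sigma|$, so this condition is in NP by Lemma~\ref{lem:np}. Hardness follows since every non-trivial variety of pointed residuated lattices has a coNP-hard equational theory~\cite{HT11}.
\end{proof}

\end{document}
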